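# Search for axion-like particles in single-tag diphoton production at a muon collider

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the production of an axion-like particle (ALP) in the subprocess $\mu\gamma\to\mu a\to\mu\gamma\gamma$ at large momentum transfer $Q$. The signal is flat in $\ln Q^2$, while the background under the diphoton peak falls as $m_a^2/Q^4$. A tagged muon recoiling against a boosted photon pair therefore gives a nearly background-free search. With the tree-level background calculated and an explicit allowance for loop terms, the projected 95% C.L. bound on $\sqrt{\mathrm{Br}(a\to\gamma\gamma)}/f_a$ is $(3\text{–}4)\times10^{-4}$ TeV$^{-1}$ for $m_a=10$–$300$ GeV at 14 TeV. At 100 TeV it is $(4\text{–}7)\times10^{-5}$ TeV$^{-1}$ for $m_a=0.1$–$3$ TeV. Below 800 GeV and for unit branching ratio, the bounds are 20–36 times stronger than those from off-shell ALP exchange. For $m_a\le0.01\sqrt s$ they also improve, by up to a factor of 3.7, on an idealized conventional resonance search whose only background is light-by-light scattering.

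## 1 Introduction

The Peccei–Quinn solution of the strong CP problem predicts the QCD axion [1]. Many extensions of the Standard Model (SM) contain similar pseudoscalars, the ALPs, whose mass and couplings are independent. An ALP coupled to photons contributes to light-by-light (LBL) scattering, and a muon collider is an intense source of energetic photons.

İnan and Kisselev [2] derived exclusion regions from $\mu^+\mu^-\to\mu^+\gamma\gamma\mu^-$ at 3, 14 and 100 TeV by counting photon pairs with $m_{\gamma\gamma}>800$ GeV. An ALP lighter than 800 GeV enters this count only off shell. Off-shell exchange is also the probe of light, promptly decaying ALPs used in the more recent study [3]. Monophoton searches [3, 4] require the ALP to be invisible.

Resonance searches were developed by Han, Li and Wang [5] and by Bao, Fan and Li [6], mainly for TeV masses. They cover inclusive fusion and the associated production $\mu^+\mu^-\to\gamma a$. Ref. [5] also considers two central muons, and ref. [6] forward muons. Their diphoton backgrounds are calculated at tree level. For a light ALP, however, the fusion peak lies on a large, irreducible LBL continuum. In associated production its two photons merge.

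In the present paper we avoid both difficulties by selecting events in which one muon transfers a momentum $Q\gg m_a$. The production mechanism is the Primakoff process [7], considered for ALPs at $ep$ colliders in [8]. Boosted diphoton resonances have been searched for at the LHC [9], tagged photon fusion has been proposed for Belle II [10], and forward muon detection is discussed in [11]. What we add is the signal and tree-level background of this channel in closed form, a bound on the background for given cuts, and the resulting muon-collider reach. We do not improve on refs. [5, 6] for $m_a\gtrsim0.02\sqrt s$.

## 2 ALP in single-tag gauge boson scattering

As in [2], the ALP couples to hypercharge:

$$
\mathcal L_{\rm int}=\frac{a}{c_w^2f_a}B_{\mu\nu}\tilde B^{\mu\nu}
=\frac{a}{f_a}\Big(F_{\mu\nu}\tilde F^{\mu\nu}-\frac{2s_w}{c_w}F_{\mu\nu}\tilde Z^{\mu\nu}+\frac{s_w^2}{c_w^2}Z_{\mu\nu}\tilde Z^{\mu\nu}\Big). \tag{1}
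$$

The diphoton width is $m_a^3/(4\pi f_a^2)$, and $\mathrm{Br}\equiv\mathrm{Br}(a\to\gamma\gamma)$ is treated as a free parameter. If (1) is the only interaction, Br goes from about 1 for $m_a<m_Z$ to $c_w^4=0.59$ for $m_a\gg m_Z$.

We use $\alpha=1/137$, $s_w^2=0.231$ and the notation

$$
\kappa=\frac{\alpha}{2\pi},\qquad P(z)=1+(1-z)^2,\qquad \Lambda=\ln\frac{0.01\,s}{m_\mu^2}. \tag{2}
$$

### 2.1 Cross section of boosted diphoton production

One beam supplies a quasi-real photon with energy fraction $x$. The muon of the other beam scatters off it with momentum transfer $Q$ and is tagged.

The photon pair has transverse momentum $p_T$ and rapidity $\eta$, measured along the beam of the tagged muon. Its two photons carry momentum fractions $\xi$ and $1-\xi$. For $m_{\gamma\gamma}\ll p_T$, with $\rho=p_T/\sqrt s$,

$$
y=\rho e^{\eta},\qquad Q^2=\frac{p_T^2}{1-y},\qquad x=\frac{\rho^2}{y(1-y)},\qquad e^{\eta_\mu}=\frac{1-y}{\rho}. \tag{3}
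$$

Here $y$ is the fraction of the muon's light-cone momentum given to the pair, and $\eta_\mu$ is the rapidity of the tagged muon. It follows that $d\ln x\,d\ln Q^2=d\eta\,d\ln p_T^2$. The neglected terms are of relative order $m_a^2/p_T^2$, which is at most about 8% below.

We apply the following cuts.

- The pair satisfies $|\eta|<2$, $0.1<\xi<0.9$ and $|m_{\gamma\gamma}-m_a|<0.05\,m_a$. The mass window has width $\Delta m^2=0.2\,m_a^2$.
- Its momentum satisfies $y<1/2$ and $p_0<p_T<40\,m_a$, where $p_0$ is fixed in Sec. 2.2. The upper limit guarantees $\Delta R_{\gamma\gamma}\simeq m_a/(p_T\sqrt{\xi(1-\xi)})>0.05$.
- A muon balances the transverse momentum of the pair to within $0.1\,p_T$. No other hard particle, apart from the second muon, is seen.

By (3), the balance can be tested from the direction of the muon, without measuring its energy. The tag removes $\nu\bar\nu\gamma\gamma$ production and muon annihilation into photons.

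The balance cut limits the transverse momentum of the quasi-real photon to $q_{\max}=0.1\,p_T$. Its spectrum [12] is then

$$
g(x)\equiv xf_\gamma(x)=\kappa\Big[P(x)\ln\frac{q_{\max}^2}{x^2m_\mu^2}-2(1-x)\Big],\qquad
\ln\frac{q_{\max}^2}{x^2m_\mu^2}=\Lambda+2\eta+2\ln(1-y). \tag{4}
$$

Either muon can be tagged. Each contribution to the cross section therefore has the form

$$
d\sigma=2\,g(x)\,P(y)\,w\;d\eta\,d\ln p_T^2\,d\xi, \tag{5}
$$

where the weight $w$ is defined by $d\hat\sigma(\mu\gamma\to\mu\gamma\gamma)=P(y)\,w\,d\ln Q^2\,d\xi$ at $\hat s=xs$. We now find $w$ for the three contributions.

**1. Signal.** The cross section for a transverse virtual photon to produce a system of mass $W$ is [12]

$$
d\hat\sigma=\kappa P(y)\,\frac{dW^2}{W^2+Q^2}\,\frac{dQ^2}{Q^2}\,
\frac{\langle|M|^2\rangle\,d\Phi}{2(W^2+Q^2)}, \tag{6}
$$

where $M$ is the $\gamma^*\gamma$ amplitude and $d\Phi$ is the final phase space.

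The ALP vertex equals $2(m_a^2+Q^2)/f_a$ in modulus for perpendicular linear polarizations. It vanishes for parallel or longitudinal ones. Hence $\langle|M|^2\rangle=2(m_a^2+Q^2)^2/f_a^2$, with $d\Phi=2\pi\delta(W^2-m_a^2)$. The growth of the vertex cancels both denominators $W^2+Q^2$ in (6). The decay is uniform in $\xi$, so

$$
w_a=\frac{\alpha\,\mathrm{Br}}{f_a^2}. \tag{7}
$$

$Z$ exchange multiplies the amplitudes of right- and left-handed muons by $1+Rs_w^2/c_w^2$ and $1+R(s_w^2-\tfrac12)/c_w^2$, where $R=Q^2/(Q^2+m_Z^2)$. The mean square of these factors is $1-0.049R+0.106R^2$. It lies between 0.99 and 1.06, and we set it to 1.

**2. Tree-level background.** This is double Compton scattering. Crossing the result for $e^+e^-\to3\gamma$ [13] gives

$$
\langle|M|^2\rangle=2e^6\,(p\cdot p')\,
\frac{\sum_{i=0}^2A_iB_i(A_i^2+B_i^2)}{\prod_{i=0}^2A_iB_i},\qquad A_i=p\cdot k_i,\quad B_i=p'\cdot k_i. \tag{8}
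$$

Here $p$ and $p'$ are the initial and final muon momenta, and $k_0$ is the incoming photon. The expression has no singularity when $k_1$ and $k_2$ become parallel. In that limit

$$
p\cdot p'=\frac{y\hat s}{2},\qquad (A_0,B_0)=\frac{\hat s}{2}\,(1,\,1-y),
$$

$$
(A_1,B_1)=\xi\,(B_0,A_0),\qquad (A_2,B_2)=(1-\xi)(B_0,A_0).
$$

Substitution in (8) yields

$$
\langle|M|^2\rangle=\frac{4e^6\,yP(y)}{\hat s(1-y)^2}\,N(\xi),\qquad
N(\xi)=\frac{1+\xi^4+(1-\xi)^4}{\xi^2(1-\xi)^2}=2\Big[\frac1{\xi(1-\xi)}-1\Big]^2. \tag{9}
$$

The flux and phase space, including the factor 1/2 for identical photons, give $\dfrac{dy}{16\pi\hat s}\,\dfrac{\Delta m^2\,d\xi}{32\pi^2}$. Since $p_T^2=\hat s\,y(1-y)$, we have $y^2/[(1-y)^2\hat s^2]=e^{4\eta}/s^2$. As a result,

$$
w_{\rm tree}=\frac{\alpha^3}{2}\,N(\xi)\,\frac{\Delta m^2}{s^2}\,e^{4\eta},\qquad
\int_{0.1}^{0.9}N\,d\xi=37.2. \tag{10}
$$

This background is concentrated near the tagged muon, while the signal is spread over the whole rapidity range.

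**3. Higher-order background.** The leading term not suppressed by the factor $e^{4\eta}/s^2$ is the loop process $\gamma^*\gamma\to\gamma\gamma$. Inserting $d\Phi=d\xi/16\pi$ in (6), with $W\ll Q$, we get

$$
w_{\rm loop}=\frac{\alpha\,M_0^2}{64\pi^2}\,\frac{\Delta m^2}{Q^4}, \tag{11}
$$

where $M_0$ is the root-mean-square amplitude.

There is no three-photon vertex and no $Z\to\gamma\gamma$ decay, so $M_0$ has no pole at $W^2=0$. It is of order $\alpha^2$ times logarithms; for fermion loops this scaling was derived in [14]. Thus the ratio of this background to the signal falls as $1/Q^4$.

We have not calculated the complete electroweak one-loop amplitude. Instead we **assume** the allowance

$$
M_0=0.1\quad(\sqrt s=3,\ 14\ \text{TeV}),\qquad M_0=0.2\quad(\sqrt s=100\ \text{TeV}). \tag{12}
$$

These values are chosen as follows. We take the upper estimate (A.4) of the real LBL amplitude, not at the small diphoton mass but at the largest threshold $p_0$ used below, 1.34 or 15.8 TeV. We then multiply it by $1/(2\sqrt2\,s_w^2)=1.53$, the root-mean-square ratio of $W^3$ exchange to photon exchange. For comparison, the real LBL amplitude at diphoton masses of 10–100 GeV is about 0.007.

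The allowance is also meant to cover the tree–loop interference, radiation from the untagged muon, and processes with additional lost particles. The last two are suppressed by the phase-space factor $(q_{\max}/p_T)^2=0.01$ of the balance cut. Section 2.2 shows how the results change if (12) is too small.

### 2.2 Numerical analysis

We take the luminosities of [2], $\mathcal L=1$, 20 and 1000 ab$^{-1}$ at $\sqrt s=3$, 14 and 100 TeV. The corresponding values of $\Lambda$ are 15.90, 18.98 and 22.92, and 1 ab$^{-1}=3.894\times10^8$ TeV$^2$. We assume an overall efficiency $\epsilon=0.7$ for reconstruction, the mass window and radiative losses. All numbers come from the formulas below by elementary quadrature; no simulation is used.

**Background.** In the selected region $g\le2\kappa(\Lambda+3)$, $P\le2$ and $Q\ge p_T$. The cut $y<1/2$ implies $\int e^{4\eta}d\eta\le s^2/(64p_T^4)$, and the rapidity range is at most 4. Using $\int_{p_0}^\infty d\ln p_T^2/p_T^4=1/(2p_0^4)$ in (5), (10) and (11), we obtain

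$$
B\le 8\kappa(\Lambda+3)\,\epsilon\mathcal L\,\frac{\Delta m^2}{p_0^4}
\Big[\frac{37.2\,\alpha^3}{256}+\frac{\alpha M_0^2}{40\pi^2}\Big]. \tag{13}
$$

With masses and momenta in TeV, the right-hand side is $C\,m_a^2/p_0^4$, where $C=2.31$, 53.8 and $1.05\times10^4$ for the three colliders. We choose $p_0$ so that it equals 1.5 events:

$$
p_0=(1.11,\ 2.45,\ 9.14)\ \text{TeV}\times\sqrt{m_a/\text{TeV}}. \tag{14}
$$

For the masses considered below, (3) then gives $\eta_\mu<4.1$. This is well inside the range proposed for forward muon detectors [6, 11].

**Signal.** At fixed $\rho$ we write the rapidity integral as

$$
\int d\eta\,P(y)\,g(x)=\kappa K(\rho)\,[\Lambda-c(\rho)],\qquad K(\rho)=\int d\eta\,P(y)P(x). \tag{15}
$$

The range is $|\eta|<2$, $y<1/2$, $x<1$. Neither $K$ nor $c$ depends on the collider energy. Simpson's rule gives the values in Table 1.

| $\rho$ | 0.0125 | 0.025 | 0.05 | 0.1 | 0.2 | 0.4 | 0.5 |
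|---|---|---|---|---|---|---|---|
| $K$ | 15.3 | 14.6 | 13.4 | 10.4 | 5.8 | 1.4 | 0 |
| $c$ | 1.0 | 1.1 | 1.2 | 1.6 | 1.8 | 1.7 | – |

*Table 1: The functions defined in eq. (15).*

We replace $c$ by the conservative value 2. The number of signal events is then

$$
S=1.6\,\alpha\kappa\,(\Lambda-2)\,\epsilon\mathcal L\,J\,\frac{\mathrm{Br}}{f_a^2},\qquad
J=\int_{p_0}^{40m_a}K\,d\ln p_T^2, \tag{16}
$$

where $K$ is interpolated linearly in $\ln\rho$ and vanishes for $\rho\ge1/2$.

We use the exclusion criterion of [2],

$$
\sqrt{2\,[S-B\ln(1+S/B)]}=1.645. \tag{17}
$$

For $B=1.5$ it gives $S=3.0$. The projected 95% C.L. bound, which is our main result, is therefore

$$
\boxed{\ \frac{\sqrt{\mathrm{Br}}}{f_a}<\left[\frac{3}{1.6\,\alpha\kappa\,(\Lambda-2)\,\epsilon\mathcal L\,J}\right]^{1/2}\ } \tag{18}
$$

For example, take $\sqrt s=14$ TeV and $m_a=30$ GeV. Then $p_0=0.424$ TeV, $0.0303<\rho<0.0857$ and $J=27.0$. This gives $S=3.39\times10^7\,\mathrm{Br}\,(\text{TeV}/f_a)^2$ and a bound of $3.0\times10^{-4}$ TeV$^{-1}$. All results are collected in Table 2.

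| $\sqrt s$ (TeV) | $m_a$ (GeV) | $p_0$ (TeV) | $J$ | **This work** | Conventional peak search | Off-shell exchange |
|---|---|---|---|---|---|---|
| 3 | 10 | 0.111 | 30.1 | **14** | 34 | 500 |
| 3 | 30 | 0.193 | 26.3 | **15** | 18 | 500 |
| 3 | 100 | 0.352 | 13.4 | **21** | 9.1 | 500 |
| 14 | 10 | 0.245 | 14.4 | **4.1** | 15 | 103 |
| 14 | 30 | 0.424 | 27.0 | **3.0** | 7.6 | 103 |
| 14 | 100 | 0.774 | 28.4 | **2.9** | 3.7 | 103 |
| 14 | 300 | 1.34 | 17.5 | **3.7** | – | 103 |
| 100 | 100 | 2.89 | 9.1 | **0.65** | 1.3 | 13 |
| 100 | 300 | 5.00 | 20.1 | **0.44** | – | 13 |
| 100 | 1000 | 9.14 | 18.2 | **0.46** | 0.83 | – |
| 100 | 3000 | 15.8 | 8.4 | **0.68** | 0.57 | – |

*Table 2: Projected 95% C.L. bounds in units of $10^{-4}$ TeV$^{-1}$. The fifth and sixth columns bound $\sqrt{\mathrm{Br}}/f_a$, and the last bounds $1/f_a$. The last two columns are our own optimistic evaluations of the earlier methods (Sec. 2.3). The peak search is not evaluated at 300 GeV, where neither limit of Appendix A applies.*

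The bounds depend on our assumptions as follows.

- **Loop allowance.** If the background were 10 times larger than (13), eq. (17) would give $S=7.3$ and the bounds would weaken by a factor 1.6. If it were 100 times larger, they would weaken by 2.7. Both figures are for unchanged cuts. In an experiment the background would be measured in the mass sidebands.
- **Statistics.** An exact Poisson $CL_s$ treatment requires about 4 events instead of 3, which costs 15%.
- **Photon separation.** Requiring $\Delta R_{\gamma\gamma}>0.1$ changes the 14 TeV bounds to $5.0\times10^{-4}$ TeV$^{-1}$ at 30 GeV and $3.4\times10^{-4}$ TeV$^{-1}$ at 100 GeV. The 10 GeV point is then lost.
- **Instrumental effects.** Fake photons and beam-induced background are not included. The mass windows around the Higgs boson and the $Z$ boson (misidentified $Z\to e^+e^-$) need a separate treatment.

### 2.3 Comparison with other searches

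**1. Off-shell exchange [2, 3].** For $\hat s\gg m_a^2$ the nonzero ALP amplitudes of [2] have moduli $4\hat s/f_a^2$, $4|\hat t|/f_a^2$ and $4|\hat u|/f_a^2$. The spin-averaged cross section is $\hat\sigma=5\hat s/(12\pi f_a^4)$. With $L=\ln(s/m_\mu^2)$, the photons carry at most a fraction $4\kappa L/3$ of the beam energy. The ALP contribution from photon fusion, before any cuts, is thus at most

$$
N_{\rm off}=\frac{5}{12\pi}\Big(\frac{4\kappa L}{3}\Big)^2\frac{\mathcal Ls}{f_a^4}. \tag{19}
$$

The last column of Table 2 is the coupling at which $N_{\rm off}=3$. It assumes full efficiency and no background, so an actual count reaches less. It omits the subleading $Z$-initiated terms and the interference with the mostly imaginary SM amplitude.

For $m_a<800$ GeV and $\mathrm{Br}=1$, our bounds are 20–36 times stronger than this column. They remain stronger down to $\mathrm{Br}\simeq3\times10^{-3}$.

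**2. Conventional peak search [5, 6].** We idealize this method by removing every background except LBL scattering, at no cost in signal. This is the most that a muon tag at $Q\lesssim m_a$ could achieve for the event count.

We take a pair rapidity below 1.5 in modulus, $|\cos\theta^*|<0.7$, and the same $\epsilon$. The photon resolution is $0.2/\sqrt{E/\text{GeV}}$ [15], with a 1% constant term added. At $E=m_a/2$ this gives a relative mass resolution $\delta=(0.04\ \text{GeV}/m_a+5\times10^{-5})^{1/2}$. We use a window of $\pm1.4\,\delta$, which contains 84% of the peak.

With $q_{\max}=m_a$ in (4), the photon luminosity per unit $\ln\hat s$ is at most $G=12\kappa^2(L-1)^2$. Then

$$
S=0.84\times0.7\times2\pi\,\epsilon\mathcal L\,G\,\frac{\mathrm{Br}}{f_a^2},\qquad
B=5.6\,\delta\,\epsilon\mathcal L\,G\,\hat\sigma_{\rm LBL}, \tag{20}
$$

with $\hat\sigma_{\rm LBL}$ from Appendix A. Eq. (17) gives the sixth column of Table 2. This benchmark is optimistic: it drops the tree-level backgrounds that limit the inclusive analyses of [5, 6], and at 10 GeV it requires photons with $p_T$ down to 4 GeV.

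At all seven points with $m_a\le0.01\sqrt s$ where the benchmark is evaluated, our bound is stronger, by factors from 1.2 to 3.7. At five of them the factor is at least 1.8, so the gain survives a tenfold underestimate of our background.

The benchmark improves only as $\mathcal L^{-1/4}$. At 14 TeV it would need about 40 times more luminosity to match our bound at 30 GeV, and almost 200 times more at 10 GeV. The two event samples are disjoint and can be combined.

**3. Associated production [5, 6].** For $m_a\ll\sqrt s$, eq. (2.12) of [3] applied to the couplings (1) gives

$$
\sigma(\mu^+\mu^-\to\gamma a)=\frac{5\alpha}{12c_w^4f_a^2}=\frac{5.1\times10^{-3}}{f_a^2},
$$

with angular distribution $1+\cos^2\theta$. The ALP has $p_T=\tfrac12\sqrt s\,\sin\theta$. The same conditions $|\eta|<2$ and $p_T<40\,m_a$ close this channel for $m_a<0.0033\sqrt s$, and keep 44% of it at $m_a=0.01\sqrt s$.

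Our accepted cross section before the cut on $\xi$ is $2\alpha\kappa(\Lambda-2)J/f_a^2$. At the points of Table 2 with $m_a\le0.01\sqrt s$, it is at least 2.7 times larger than the accepted associated cross section.

These comparisons concern muon colliders only. For $m_a<m_Z$, a high-luminosity $Z$ factory is also very sensitive [16].

## 3 Unitarity and validity of the bounds

Partial-wave constraints on ALP couplings were studied in [2, 17, 18]. For the operator $C_B\,aB_{\mu\nu}\tilde B^{\mu\nu}$ and $m_a\ll\sqrt s$, the coupled-channel analysis of [18] gives

$$
\sqrt s\,|C_B|\le\Big(\frac{8\pi}{1+\sqrt{33}}\Big)^{1/2}=1.93.
$$

In our notation this reads $1/f_a\le1.48/\sqrt s$. It equals 0.49, 0.11 and 0.015 TeV$^{-1}$ at the full energies of the three colliders. For $\mathrm{Br}=1$, all our bounds in Table 2 are more than 200 times smaller.

At the exclusion boundary $\Gamma_a/m_a<4\times10^{-9}/\mathrm{Br}^2$, so the narrow-width approximation holds. The longest decay length occurs for $m_a=10$ GeV at 14 TeV and is about 2 mm. The decays are therefore prompt on the scale of the calorimeter.

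We have assumed that the vertex (1) is pointlike over the selected range, in which $Q<57\,m_a$ and $Q<\sqrt{s/2}$. The off-shell searches need the same assumption up to energies of order $\sqrt s$.

## 4 Conclusions

We have shown that a light ALP can be separated from the diphoton continuum at a muon collider by tagging one muon at large momentum transfer. The signal per unit $\ln Q^2$ does not decrease with $Q$, whereas the background in a fixed mass window decreases as $1/Q^4$. A $p_T$ threshold that leaves about one background event therefore costs only a logarithm in signal.

The projected bounds are given by eq. (18) and Table 2. Below 800 GeV and for $\mathrm{Br}=1$, they are 20–36 times stronger than the background-free reach of the off-shell method of [2]. For $m_a\le0.01\sqrt s$ they also exceed the reach of an idealized conventional peak search and of associated production with the same photon separation.

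The one background input that is assumed rather than derived is the loop allowance (12). A full one-loop calculation and a detector study are the natural next steps.

## Appendix A. Light-by-light helicity amplitudes

We use the one-loop amplitudes of [19, 20]. In this appendix $s,t,u$ refer to $\gamma\gamma\to\gamma\gamma$, and $z=\cos\theta^*$. The amplitudes $M_{+-+-}$ and $M_{+--+}$ follow from $M_{++++}$ by $s\leftrightarrow u$ and $s\leftrightarrow t$. The cross section in (20) is

$$
\hat\sigma_{\rm LBL}=\frac1{32\pi s}\int_0^{0.7}\langle|M|^2\rangle\,dz. \tag{A.1}
$$

**1.** For $\sqrt s\le100$ GeV the light fermions dominate, with $n=\sum N_cQ_f^4=4.30$. Neglecting their masses,

$$
M_{++++}=-8\alpha^2n\Big[1+\frac{u-t}{s}\ln\frac ut+\frac{t^2+u^2}{2s^2}\Big(\ln^2\frac ut+\pi^2\Big)\Big]. \tag{A.2}
$$

The ten helicity-violating amplitudes have modulus $8\alpha^2n$. At $z=0$, 0.35 and 0.7 one finds $\langle|M|^2\rangle/(8\alpha^2n)^2=10.7$, 12.5 and 22.3. Hence $\hat\sigma_{\rm LBL}=0.126\ \text{fb}\times\text{TeV}^2/s$.

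**2.** For $s,|t|,|u|\gg m_W^2$ the $W$ loop dominates. With $L_r=\ln[(-r-i0)/m_W^2]$,

$$
(M_{++++},M_{+-+-},M_{+--+})\simeq16\alpha^2\,(s^2,u^2,t^2)\Big[\frac{L_sL_t}{st}+\frac{L_sL_u}{su}+\frac{L_tL_u}{tu}\Big].
$$

The remaining $W$ terms nearly cancel the fermion loops. Their sum changes $\langle|M|^2\rangle$ by only a few percent.

Put $\ell=\ln(s/m_W^2)$, $x_\pm=(1\pm z)/2$ and $\lambda_\pm=\ln x_\pm$. Then

$$
\langle|M|^2\rangle=256\alpha^4\Big(\frac{3+z^2}{1-z^2}\Big)^2
\Big\{\big[\ell(x_+\lambda_++x_-\lambda_-)+\lambda_+\lambda_-\big]^2+\pi^2\big[\ell+x_+\lambda_-+x_-\lambda_+\big]^2\Big\}. \tag{A.3}
$$

This gives $\hat\sigma_{\rm LBL}=5.2$ fb at 1 TeV and 1.4 fb at 3 TeV.

For $|z|<0.8$ and $\sqrt s\ge1$ TeV, the curly bracket is largest at $z=0$, where it equals $(\pi^2+\ln^22)(\ell-\ln2)^2$. We also have

$$
\int_0^{z_0}\Big(\frac{3+z^2}{1-z^2}\Big)^2dz=\frac{z_0(9-z_0^2)}{1-z_0^2}.
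$$

The root-mean-square amplitude over $|z|<0.8$, which corresponds to $0.1<\xi<0.9$, therefore satisfies

$$
M_{\rm rms}\le248\,\alpha^2\ln\frac{s}{2m_W^2}. \tag{A.4}
$$

The right-hand side is 0.065 at 1.34 TeV and 0.130 at 15.8 TeV. Multiplying by 1.53 gives the values in (12).
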